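\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb C}
\newcommand{\QG}{\mathbb G}
\newcommand{\hQG}{\widehat{\mathbb G}}
\newcommand{\hW}{\widehat{\mathbb W}}
\newcommand{\Alg}{\mathcal A}
\newcommand{\Hil}{\mathsf H}
\newcommand{\Mat}{\mathbb M}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{The Haagerup property for discrete quantum groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
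A short proof is given of the theorem of Daws, Fima, Skalski and White which describes the Haagerup property of a discrete quantum group by convolution semigroups, generating functionals, cocycles and, in the unimodular case, the dual von Neumann algebra. The main step is an explicit formula which turns an arbitrary cocycle into a symmetric generating functional and preserves properness. It replaces both the symmetrisation of states and Vergnioux's theorem on real cocycles. It also gives, with no further work, the result of Das, Franz, Kula and Skalski that the cocycle need not be real. Only the basic representation theory of compact and discrete quantum groups is assumed.
\end{abstract}

\maketitle

Haagerup proved in \cite{Ha} that the functions $g\mapsto e^{-t|g|}$, $t>0$, are positive definite on a free group. A countable group is now said to have the \emph{Haagerup property} if one of its mixing unitary representations has almost invariant vectors. Each of the following is equivalent to this (see \cite{AW,BCV,Ch} and the book \cite{CCJJV}):
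\begin{itemize}
\item some conditionally negative definite function on the group is proper;
\item some cocycle with values in a unitary representation is proper;
\item the group von Neumann algebra has the Haagerup approximation property.
\end{itemize}
One reason why the classical proofs are brief is that any cocycle $c$ provides a conditionally negative definite function, namely $g\mapsto\|c(g)\|^2$.

Daws, Fima, Skalski and White extended these equivalences to discrete quantum groups. This paper gives a short proof of their result, the theorem stated in the introduction of \cite{DFSW}. As in that paper, quantum groups are second countable. We include a further condition (iv$'$), added later by Das, Franz, Kula and Skalski \cite[Theorem 3.6]{DFKS}. Definitions are given where they are first needed, and the statement is the union of Theorems \ref{main} and \ref{vna}.

\begin{theorem*}
For a discrete quantum group $\QG$ the following are equivalent:
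\begin{enumerate}
\item[(i)] $\QG$ has the Haagerup property;
\item[(ii)] for some convolution semigroup of states $(\mu_t)_{t\geq0}$ on $C^u(\hQG)$, the elements $a_t=(\mu_t\ot\id)(\hW)$, $t>0$, lie in $c_0(\QG)$ and converge strictly to $1$ as $t\to0^+$;
\item[(iii)] there is a symmetric proper generating functional on $\hQG$;
\item[(iv)] there is a proper real cocycle on $\QG$;
\item[(iv$'$)] there is a proper cocycle on $\QG$.
\end{enumerate}
These conditions imply that
\begin{enumerate}
\item[(v)] $L^\infty(\hQG)$ has the Haagerup approximation property for the Haar state.
\end{enumerate}
If $\QG$ is unimodular, then all six conditions are equivalent.
\end{theorem*}

The main difficulty is that the antipode $S$ need not preserve positivity, whereas (iii) asks for an $S$-invariant functional. In \cite{DFSW} condition (iii) is reached twice, by different methods. Starting from (i), states are averaged first with the unitary antipode and then over the scaling group with an invariant mean. They are shown to be $S$-invariant by analytic continuation and assembled into a weighted series. Starting from (iv), a theorem of Vergnioux \cite[Theorem 4.6]{Ky} supplies a generating functional, whose symmetry is proved separately. The treatment of (iv$'$) in \cite{DFKS} builds on \cite{DFSW}, and also uses the conjugate cocycle of \cite{CFK} and a twisted extension of Vergnioux's theorem. Condition (v) is handled in \cite{DFSW} through completely positive multipliers, using theorems of Kraus and Ruan \cite{KR} and of Daws \cite{Da}. See \cite{Br2} for a survey, and \cite{SV} for a version of (i)$\Longleftrightarrow$(ii) for locally compact quantum groups, obtained from Dirichlet forms.

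We reach (iii) only once, from the weakest condition (iv$'$). Given any cocycle $c$, let $\Gamma$ be the functional taking each unitary corepresentation $u$ to the matrix $c(u)^*c(u)$. Let $E$ be the spectral projection of $S^2$ for the eigenvalue $1$. Then
\[
L(a)=\Gamma(E(a))+\overline{\Gamma(E(a^*))}
\]
is a symmetric generating functional, and it is proper whenever $c$ is. Since no symmetry is demanded of $c$, the classical direct sum of coboundaries is an admissible input, and we can argue along the lines
\[
\text{(i)}\Longrightarrow\text{(iv$'$)}\Longrightarrow\text{(iii)}\Longrightarrow\text{(ii)}\Longrightarrow\text{(i)},
\qquad
\text{(iii)}\Longrightarrow\text{(iv)}\Longrightarrow\text{(iv$'$)}.
\]
No state has to be symmetrised, and reality is never used as a hypothesis. Condition (v) is dealt with directly from the orthogonality relations, without the theory of multipliers.

Our contribution is this direct passage from (iv$'$) to (iii) and the resulting arrangement of the proof. Its ingredients have precedents. The functional $\Gamma$ and its product formula come from Vergnioux's argument (see \cite{Ky} and \cite[Section 2]{DFKS}). The map $E$ is an algebraic form of the average over the scaling group in \cite{DFSW}, and the second term of $L$ plays the part of the conjugate cocycle in \cite{CFK,DFKS}. The other steps are matrix versions of known arguments, credited where they occur. All of them, including the Sch\"onberg correspondence, are proved in full.

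Section 1 fixes notation and expresses the Haagerup property through states. Section 2 contains the construction of $L$. The equivalence of (i)--(iv$'$) is proved in Section 3, and the assertions about (v) in Section 4.

\section{Notation, conventions and standard facts}

Scalar products are linear in the first variable. We regard a vector $\xi\in\Hil$ as an operator $\bc\to\Hil$, so that $(\xi|\eta)=\eta^*\xi$, and write $\omega_{\xi,\eta}$ for the functional $T\mapsto(T\xi|\eta)$.

\subsection{The dual compact quantum group}

Fix a second countable discrete quantum group $\QG$. Let $\Alg=\Pol(\hQG)$ be the Hopf $*$-algebra of its dual, with coproduct $\Delta(a)=a_{(1)}\ot a_{(2)}$ (summation understood), counit $\epsilon$, antipode $S$ and Haar state $h$. The antipode is an anti-automorphism with $\epsilon\circ S=\epsilon$ and $S(S(a)^*)=a^*$.

A \emph{unitary corepresentation} is a unitary $u\in\Mat_n(\Alg)$ with $\Delta(u_{ij})=\sum_ku_{ik}\ot u_{kj}$. It satisfies $\epsilon(u_{ij})=\delta_{ij}$ and $S(u_{ij})=u_{ji}^*$. The tensor product $u\ot v$ has $u_{ij}v_{kl}$ as its $((i,k),(j,l))$ entry. Let $\Irr$ be the countable set of classes of irreducible unitary corepresentations. Representatives $u^\alpha\in\Mat_{n_\alpha}(\Alg)$, $\alpha\in\Irr$, can be chosen so that the following hold (see \cite{Wo}, or Chapter 1 and Theorem 2.2.6 of \cite{NT}).
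\begin{enumerate}
\item[(F1)] The entries $u^\alpha_{ij}$ form a basis of $\Alg$, and each unitary corepresentation is unitarily equivalent to a direct sum of copies of the $u^\alpha$.
\item[(F2)] There are numbers $q^\alpha_i>0$ such that, with $d_\alpha=\sum_iq_i^\alpha$,
\[
S^2(u^\alpha_{ij})=\frac{q^\alpha_i}{q^\alpha_j}\,u^\alpha_{ij},\qquad
h\big((u^\alpha_{ij})^*u^\beta_{kl}\big)=\frac{\delta_{\alpha\beta}\delta_{ik}\delta_{jl}}{d_\alpha q^\alpha_i}.
\]
The matrix $\bar u^\alpha$ with entries $(q^\alpha_i/q^\alpha_j)^{1/2}(u^\alpha_{ij})^*$ is a unitary corepresentation.
\item[(F3)] (Frobenius reciprocity.) If $u^\beta$ is contained in $u^\gamma\ot u^\alpha\ot u^\delta$, then $u^\alpha$ is contained in $\bar u^\gamma\ot u^\beta\ot\bar u^\delta$.
\item[(F4)] If $\QG$ is unimodular, then all $q^\alpha_i$ equal $1$, $h$ is a trace and $S(a^*)=S(a)^*$.
\end{enumerate}

A linear map $f$ on $\Alg$ is applied to matrices entry by entry, and we put $f^\alpha=f(u^\alpha)$. The convolution $f\star g=(f\ot g)\circ\Delta$ of functionals satisfies $(f\star g)^\alpha=f^\alpha g^\alpha$. A functional $f$ \emph{vanishes at infinity} if $(f^\alpha)_\alpha$ belongs to the $c_0$-direct sum $c_0(\QG)=\bigoplus_\alpha\Mat_{n_\alpha}$.

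By a representation of $\Alg$ we mean a unital $*$-representation on a Hilbert space. Suppose that a unital $\Alg$-module carries a positive semidefinite form with $(a\xi|\eta)=(\xi|a^*\eta)$. Then $\sum_i\|u^\alpha_{ij}\xi\|^2=\|\xi\|^2$, so $\Alg$ acts boundedly and we obtain a representation on the Hausdorff completion. In particular, states on $\Alg$ extend to its enveloping $C^*$-algebra $C^u(\hQG)$.

The unitary $\hW$ in (ii) is $\sum_{\alpha,i,j}u^\alpha_{ij}\ot e^\alpha_{ij}$. Thus for a state $\mu$ the element $(\mu\ot\id)(\hW)$ is just the family of contractions $(\mu^\alpha)_\alpha$. For such families strict convergence means convergence for each $\alpha$.

\subsection{Mixing representations and states}

The unitary representations of $\QG$ on $\Hil$ are the families $U=(\pi(u^\alpha)^*)_\alpha$, where $\pi$ is a representation of $\Alg$ on $\Hil$ (see \cite{Ku}). They act on $L^2(\QG)\ot\Hil$, where $L^2(\QG)$ is the direct sum of $n_\alpha$ copies of $\bc^{n_\alpha}$ for each $\alpha$.

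\begin{deft}
The representation $U$ is \emph{mixing} if $(\id\ot\omega_{\xi,\eta})(U)\in c_0(\QG)$ for all $\xi,\eta\in\Hil$. A net of unit vectors $(\xi_\iota)$ is \emph{almost invariant} if $\|U(\zeta\ot\xi_\iota)-\zeta\ot\xi_\iota\|\to0$ for all $\zeta\in L^2(\QG)$. If some mixing representation has such a net, then $\QG$ has the \emph{Haagerup property}.
\end{deft}

We always work with $\pi$. It is mixing exactly when all the functionals $\omega_{\xi,\eta}\circ\pi$ vanish at infinity. If $\zeta$ is the $j$th basis vector in a copy of $\bc^{n_\alpha}$, then
\[
\|U(\zeta\ot\xi)-\zeta\ot\xi\|^2=\|U^*(\zeta\ot\xi)-\zeta\ot\xi\|^2=\sum_i\|\pi(u^\alpha_{ij})\xi-\delta_{ij}\xi\|^2 .
\]
So almost invariance means that $\|\pi(a)\xi_\iota-\epsilon(a)\xi_\iota\|\to0$ for all $a\in\Alg$. The next criterion is in \cite{DFSW}; for discrete $\QG$ it is a consequence of (F3).

\begin{lem}\label{states}
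$\QG$ has the Haagerup property if and only if $\epsilon$ is a pointwise limit of states on $\Alg$ which vanish at infinity.
\end{lem}

\begin{proof}
Almost invariant vectors in a mixing representation give such states, namely $\omega_{\xi_\iota,\xi_\iota}\circ\pi$.

For the converse, we first show that if $\mu$ vanishes at infinity, then so does $x\mapsto\mu(axb)$ for $a,b\in\Alg$. We may take $a$ and $b$ to be entries of $u^\gamma$ and $u^\delta$. Then $(\mu(au^\alpha_{ij}b))_{i,j}$ is a submatrix of $\mu(u^\gamma\ot u^\alpha\ot u^\delta)$, so its norm is at most the largest $\|\mu^\beta\|$ with $u^\beta$ contained in this tensor product. By (F3) a given $\beta$ occurs for only finitely many $\alpha$, which proves the claim.

Now let $\mu_\iota\to\epsilon$ be states vanishing at infinity. Let $\pi$ be the direct sum of their GNS representations, with cyclic vectors $\xi_\iota$. By the claim, $\omega_{\xi,\eta}\circ\pi$ vanishes at infinity for $\xi,\eta$ in the span of the spaces $\pi(\Alg)\xi_\iota$. This span is dense and $\|(\omega_{\xi,\eta}\circ\pi)^\alpha\|\leq\|\xi\|\|\eta\|$, so $\pi$ is mixing. Finally $\|\pi(a)\xi_\iota\|^2=\mu_\iota(a^*a)\to0$ for $a\in\Ker\epsilon$, so $(\xi_\iota)$ is almost invariant.
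\end{proof}

\section{A symmetric generating functional from an arbitrary cocycle}

In this section we carry out the main step. Say that self-adjoint matrices $X^\alpha\in\Mat_{n_\alpha}$ \emph{tend to infinity} if, for every $M>0$, we have $X^\alpha\geq MI$ for all but finitely many $\alpha$.

\begin{deft}
A linear functional $L$ on $\Alg$ is a \emph{generating functional} if $L(1)=0$, $L(a^*)=\overline{L(a)}$ for $a\in\Alg$, and $L(a^*a)\leq0$ for $a\in\Ker\epsilon$. It is \emph{symmetric} if each $L^\alpha$ is self-adjoint, and is then \emph{proper} if the $L^\alpha$ tend to infinity.
\end{deft}

\begin{deft}
A \emph{cocycle} on $\QG$ is a linear map $c:\Alg\to\Hil$ such that, for some representation $\pi$ of $\Alg$ on $\Hil$,
\begin{equation}\label{cocycle}
c(ab)=\pi(a)c(b)+c(a)\epsilon(b)\qquad(a,b\in\Alg).
\end{equation}
For $x\in\Mat_n(\Alg)$ we view $c(x)$ as an operator $\bc^n\to\bc^n\ot\Hil$. The cocycle is \emph{proper} if the matrices $(c^\alpha)^*c^\alpha$ tend to infinity, and \emph{real} if
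\begin{equation}\label{real}
\big(c(a)\,|\,c(b)\big)=\big(c(S(b^*))\,|\,c(S(a)^*)\big)\qquad(a,b\in\Alg).
\end{equation}
\end{deft}

Fix any cocycle $c$, and note that $c(1)=0$. Define a linear functional by
\[
\Gamma(a)=c\big(S(a_{(1)})^*\big)^*c(a_{(2)})\qquad(a\in\Alg).
\]
For a unitary corepresentation $u$ this reads $\Gamma(u_{ij})=\sum_kc(u_{ki})^*c(u_{kj})$, that is,
\begin{equation}\label{square}
\Gamma(u)=c(u)^*c(u)\geq0 .
\end{equation}
Vergnioux's product formula is then the matrix form of the identity $\|c(gk)\|=\|c(k)-c(g^{-1})\|$ for cocycles on groups.

\begin{lem}\label{product}
For $a,b\in\Alg$,
\[
\Gamma(ab)=\Gamma(a)\epsilon(b)+\epsilon(a)\Gamma(b)-c(a^*)^*c(b)-c\big(S(b)^*\big)^*c(S(a)).
\]
\end{lem}

\begin{proof}
Both sides are bilinear, so take $a=u_{ij}$ and $b=v_{kl}$ for unitary corepresentations $u,v$. Then $x=u\ot I$, $y=I\ot v$ and $xy=u\ot v$ are unitary corepresentations. Applying \eqref{cocycle} to the matrix product $y=x^*(xy)$ gives $\pi(x^*)c(xy)=c(y)-c(x^*)$. In the same way $\pi(x^*)c(x)=-c(x^*)$. As $\pi(x^*)$ is unitary, \eqref{square} yields
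\begin{align*}
\Gamma(xy)&=\big(c(y)-c(x^*)\big)^*\big(c(y)-c(x^*)\big)\\
&=\Gamma(x)+\Gamma(y)-c(x^*)^*c(y)-c(y)^*c(x^*).
\end{align*}
The $((i,k),(j,l))$ entry of this equation is the required identity
\[
\Gamma(u_{ij}v_{kl})=\Gamma(u_{ij})\delta_{kl}+\delta_{ij}\Gamma(v_{kl})-c(u_{ij}^*)^*c(v_{kl})-c(v_{lk})^*c(u_{ji}^*).\qedhere
\]
\end{proof}

By (F2), $\Alg$ is the direct sum of the eigenspaces $\Alg_\lambda=\{a:S^2(a)=\lambda a\}$, $\lambda>0$. Let $E$ be the projection onto $\Alg_1$ along the other eigenspaces. Its purpose is to reduce conditional negativity to the case of eigenvectors, where the last term in Lemma \ref{product} has a sign.

\begin{prop}\label{key}
For every cocycle $c$, the formula
\[
L(a)=\Gamma(E(a))+\overline{\Gamma(E(a^*))}\qquad(a\in\Alg)
\]
defines a symmetric generating functional. If $(c^\alpha)^*c^\alpha\geq MI$, then $L^\alpha\geq MI$. In particular $L$ is proper if $c$ is.
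\end{prop}

\begin{proof}
Clearly $L$ is linear, $L(1)=0$ and $L(a^*)=\overline{L(a)}$.

Let $b\in\Alg_\lambda$. Putting $a=S(b)$ in $S(S(a)^*)=a^*$ gives $S(b^*)=\lambda^{-1}S(b)^*$, and applying $S$ again gives $b^*\in\Alg_{1/\lambda}$. If also $\epsilon(b)=0$, then Lemma \ref{product} shows that
\begin{equation}\label{negative}
\Gamma(b^*b)=-\|c(b)\|^2-\lambda^{-1}\|c(S(b)^*)\|^2\leq0 .
\end{equation}
Now write $a\in\Ker\epsilon$ as a finite sum $\sum_\lambda a_\lambda$ with $a_\lambda\in\Alg_\lambda$. As $\epsilon\circ S^2=\epsilon$, we have $\epsilon(a_\lambda)=0$ for $\lambda\neq1$, and hence also for $\lambda=1$. Since $S^2$ is multiplicative, $a_\lambda^*a_\nu\in\Alg_{\nu/\lambda}$. Therefore $E(a^*a)=\sum_\lambda a_\lambda^*a_\lambda$, and \eqref{negative} gives $L(a^*a)\leq0$. So $L$ is a generating functional.

Fix $\alpha$. The map $E$ fixes $u^\alpha_{ij}$ and $(u^\alpha_{ij})^*$ if $q^\alpha_i=q^\alpha_j$, and annihilates both otherwise. In the first case $(u^\alpha_{ij})^*=\bar u^\alpha_{ij}$. Hence
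\[
L^\alpha=\sum_p p\Big(\Gamma(u^\alpha)+\overline{\Gamma(\bar u^\alpha)}\Big)p,
\]
where $p$ runs over the projections onto the eigenspaces of $\operatorname{diag}(q^\alpha_1,\dots,q^\alpha_{n_\alpha})$ and the long bar denotes entrywise conjugation. Both matrices in the bracket are positive by \eqref{square}, and the first is $(c^\alpha)^*c^\alpha$. So $L^\alpha$ is self-adjoint, and $(c^\alpha)^*c^\alpha\geq MI$ implies $L^\alpha\geq M\sum_pp=MI$.
\end{proof}

\begin{rem}
For a classical group $E$ is the identity and $L(g)=2\|c(g)\|^2$. In general $c$ need not be the cocycle which the GNS construction below attaches to $L$. Indeed, some cocycles arise from no generating functional (see \cite[Section 1]{DFKS}). The theorems of \cite{Ky,DFKS} recover $c$ exactly and so need a reality hypothesis, while the Haagerup property requires only a lower bound for $L^\alpha$.
\end{rem}

\section{The Haagerup property via cocycles, generating functionals and convolution semigroups}

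In this section we prove the first part of the theorem. A \emph{convolution semigroup of states} on $C^u(\hQG)$ is a family of states $(\mu_t)_{t\geq0}$ with $\mu_s\star\mu_t=\mu_{s+t}$, $\mu_0=\epsilon$, and $\mu_t\to\epsilon$ weak$^*$ as $t\to0^+$.

We need Sch\"urmann's GNS construction and his form of the Sch\"onberg correspondence \cite{Sc}. Both follow from the single matrix identity \eqref{lindblad}, which exhibits a generator of the type studied by Lindblad \cite{Li}.

\begin{prop}\label{schurmann}
Let $L$ be a symmetric generating functional.
\begin{enumerate}
\item There is a real cocycle $c$ with $(c^\alpha)^*c^\alpha=2L^\alpha$ for all $\alpha$.
\item For $t\geq0$, the functional $\mu_t$ on $\Alg$ defined by $\mu_t^\alpha=e^{-tL^\alpha}$ is a state.
\end{enumerate}
\end{prop}

\begin{proof}
The form $(a|b)=-L(b^*a)$ on the ideal $\Ker\epsilon$ is positive semidefinite. As noted in Section 1, left multiplication induces a representation $\pi$ on the Hausdorff completion. Let $c(a)$ be the class of $a-\epsilon(a)1$. This is a cocycle, because
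\[
ab-\epsilon(ab)1=a\big(b-\epsilon(b)1\big)+\big(a-\epsilon(a)1\big)\epsilon(b),
\]
and by definition
\begin{equation}\label{gram}
-L(a^*b)=c(a)^*c(b)-\overline{L(a)}\epsilon(b)-\overline{\epsilon(a)}L(b)\qquad(a,b\in\Alg).
\end{equation}
Fix a unitary corepresentation $u\in\Mat_n(\Alg)$. For a functional $f$ define $\Psi_f:\Mat_n\to\Mat_n$ by $\Psi_f(X)=f(u^*Xu)$, so that $\Psi_f(e_{ik})_{jl}=f(u_{ij}^*u_{kl})$. Taking $a=u_{ij}$ and $b=u_{kl}$ in \eqref{gram} gives
\begin{equation}\label{lindblad}
-\Psi_L(X)=c(u)^*(X\ot1)c(u)-L(u)^*X-XL(u)\qquad(X\in\Mat_n).
\end{equation}

(1) As $\Psi_L(I)=L(1)I=0$, equation \eqref{lindblad} for $u=u^\alpha$ gives $(c^\alpha)^*c^\alpha=2L^\alpha$. Also $L\circ S=L$, since $L(S(u^\alpha_{ij}))=\overline{L(u^\alpha_{ji})}=L(u^\alpha_{ij})$. So for $a,b\in\Ker\epsilon$,
\[
\big(c(S(b^*))\,|\,c(S(a)^*)\big)=-L\big(S(a)S(b^*)\big)=-L(b^*a)=\big(c(a)\,|\,c(b)\big).
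\]
As $c(1)=0$, this proves \eqref{real}.

(2) We have $\mu_t=\sum_{m\geq0}(-t)^mL^{\star m}/m!$ pointwise. Moreover $\Psi_\epsilon=\id$ and $\Psi_{f\star g}=\Psi_g\circ\Psi_f$, because $\Delta(u_{ij}^*u_{kl})=\sum_{r,s}u_{ir}^*u_{ks}\ot u_{rj}^*u_{sl}$. Hence $\Psi_{\mu_t}=e^{-t\Psi_L}$.

Write \eqref{lindblad} as $-\Psi_L=P+D$, where $P(X)=c(u)^*(X\ot1)c(u)$. For $s\geq0$ the map $e^{sP}$ is completely positive because $P$ is. So is $e^{sD}$, which sends $X$ to $(e^{-sL(u)})^*Xe^{-sL(u)}$. By Lie's product formula for matrices,
\[
\Psi_{\mu_t}=\lim_{m\to\infty}\big(e^{tP/m}e^{tD/m}\big)^m
\]
is completely positive. Applying it to the positive matrix $(e_{ik})_{i,k}\in\Mat_n(\Mat_n)$ shows that $\big(\mu_t(u_{ij}^*u_{kl})\big)_{(i,j),(k,l)}$ is positive. Thus $\mu_t(a^*a)\geq0$ for $a$ in the span of the entries of $u$. By (F1) every $a\in\Alg$ lies in such a span, with $u$ a suitable direct sum. Finally $\mu_t(1)=1$.
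\end{proof}

\begin{tw}\label{main}
Conditions \textup{(i)}, \textup{(ii)}, \textup{(iii)}, \textup{(iv)} and \textup{(iv$'$)} are equivalent.
\end{tw}

\begin{proof}
(i)$\Longrightarrow$(iv$'$): We sum coboundaries, as one does for groups (compare \cite{AW,BCV}). Let $\pi$ be mixing with almost invariant vectors, and let $b_1,b_2,\dots$ span $\Alg$. Choose unit vectors $\xi_k$ with $\|\pi(b_j)\xi_k-\epsilon(b_j)\xi_k\|\leq2^{-k}$ for $j\leq k$. Then
\[
c(a)=\big(\pi(a)\xi_k-\epsilon(a)\xi_k\big)_{k\geq1}
\]
is square summable for every $a\in\Alg$, and $c$ is a cocycle for $\bigoplus_k\pi$. With $\nu_k=\omega_{\xi_k,\xi_k}\circ\pi$, unitarity of $\pi(u^\alpha)$ gives
\[
(c^\alpha)^*c^\alpha=\sum_{k\geq1}\big(2I-\nu_k^\alpha-(\nu_k^\alpha)^*\big),
\]
a sum of positive matrices. Given $N$, for all but finitely many $\alpha$ we have $\|\nu_k^\alpha\|\leq\frac12$ for $k=1,\dots,N$. For these $\alpha$ the sum is at least $NI$, so $c$ is proper.

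(iv$'$)$\Longrightarrow$(iii): Apply Proposition \ref{key}.

(iii)$\Longrightarrow$(iv)$\Longrightarrow$(iv$'$): The first implication is Proposition \ref{schurmann}(1) and the second is trivial.

(iii)$\Longrightarrow$(ii): Take the states of Proposition \ref{schurmann}(2). The formula $\mu_t^\alpha=e^{-tL^\alpha}$ gives $\mu_s\star\mu_t=\mu_{s+t}$, $\mu_0=\epsilon$ and $\mu_t\to\epsilon$ on $\Alg$, and hence on $C^u(\hQG)$ by density. It also gives $a_t\to1$ strictly. If $L^\alpha\geq MI$, then $\|\mu_t^\alpha\|\leq e^{-tM}$, so $a_t\in c_0(\QG)$ for $t>0$.

(ii)$\Longrightarrow$(i): Apply Lemma \ref{states} to the states $\mu_t$, $t>0$.
\end{proof}

\section{The Haagerup property via the dual von Neumann algebra}

It remains to consider (v). Let $L^2(\hQG)$ be the GNS space of $h$, with cyclic vector $\Omega$. We regard $\Alg$ as a $\sigma$-weakly dense subalgebra of the von Neumann algebra $L^\infty(\hQG)$ which it generates there. The vector $\Omega$ is separating for $L^\infty(\hQG)$, and we keep the letter $h$ for its vector state.

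\begin{deft}
A normal, unital, completely positive, $h$-preserving map $\Phi$ on $L^\infty(\hQG)$ induces a contraction $T:x\Omega\mapsto\Phi(x)\Omega$ on $L^2(\hQG)$. The algebra $L^\infty(\hQG)$ has the \emph{Haagerup approximation property} for $h$ if the identity is a point $\sigma$-weak limit of such maps with $T$ compact.
\end{deft}

By (F1) and (F2), $L^2(\hQG)$ is the orthogonal direct sum of the \emph{row spaces}
\[
R_{\alpha,k}=\operatorname{span}\{u^\alpha_{kj}\Omega:1\leq j\leq n_\alpha\}\qquad(\alpha\in\Irr,\ 1\leq k\leq n_\alpha).
\]
We identify $R_{\alpha,k}$ with $\bc^{n_\alpha}$ through the orthonormal basis $\big((d_\alpha q^\alpha_k)^{1/2}u^\alpha_{kj}\Omega\big)_j$. Note that the normalising factor does not depend on $j$.

The first half of the next proof uses the usual convolution operators, as in \cite{Br1,DFSW}. The state in the second half is the analogue of Choda's function $g\mapsto\tau(\lambda_g^*\Phi(\lambda_g))$ from \cite{Ch}, and corresponds to the averaged multiplier of \cite{KR}. We check its positivity directly; the idea is that of the adjoint representation on a bimodule, used for property (T) in \cite{Fi}.

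\begin{tw}\label{vna}
Condition \textup{(i)} implies \textup{(v)}. If $\QG$ is unimodular, then \textup{(v)} implies \textup{(i)}.
\end{tw}

\begin{proof}
(i)$\Longrightarrow$(v): Let $\pi$ be a mixing representation on $\Hil$ with almost invariant vectors $(\xi_\iota)$, and put $\mu_\iota=\omega_{\xi_\iota,\xi_\iota}\circ\pi$. Let $V$ be the unitary on $L^2(\hQG)\ot\Hil$ which acts as $\pi(u^\alpha)$ on each $R_{\alpha,k}\ot\Hil$. In other words, $V(a\Omega\ot\eta)=a_{(1)}\Omega\ot\pi(a_{(2)})\eta$ for $a\in\Alg$. As $\Delta$ is multiplicative, $V(a\ot1)V^*=a_{(1)}\ot\pi(a_{(2)})$. Hence the normal unital completely positive map
\[
\Phi_\iota(x)=(\id\ot\omega_{\xi_\iota,\xi_\iota})\big(V(x\ot1)V^*\big)\qquad(x\in L^\infty(\hQG))
\]
equals $(\id\ot\mu_\iota)\circ\Delta$ on $\Alg$. So it maps $\Alg$ into itself and preserves $h$ there, and by normality the same holds for $L^\infty(\hQG)$.

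The induced operator $T_\iota$ acts as $\mu_\iota^\alpha$ on each $R_{\alpha,k}$. Thus $T_\iota$ is compact and $T_\iota\to1$ strongly. For $x\in L^\infty(\hQG)$ the net $(\Phi_\iota(x))$ is bounded and $\Phi_\iota(x)\Omega\to x\Omega$. Since $\Omega$ is separating, $\Phi_\iota(x)\to x$ strongly, and so $\sigma$-weakly.

(v)$\Longrightarrow$(i): Let $\QG$ be unimodular. For one of the approximating maps $\Phi$, with compact induced operator $T$, put
\[
\mu(a)=h\big(S(a_{(1)})\Phi(a_{(2)})\big)\qquad(a\in\Alg).
\]
Then $\mu(1)=1$. If $\Delta(a)=\sum_rx_r\ot y_r$, then (F4) and complete positivity give
\[
\mu(a^*a)=\sum_{r,s}h\big(S(x_s)S(x_r)^*\Phi(y_r^*y_s)\big)=h\Big(\sum_{r,s}S(x_r)^*\Phi(y_r^*y_s)S(x_s)\Big)\geq0 .
\]
So $\mu$ is a state. Next,
\[
\mu(u^\alpha_{ij})=\sum_kh\big((u^\alpha_{ki})^*\Phi(u^\alpha_{kj})\big)=\sum_k\big(Tu^\alpha_{kj}\Omega\,|\,u^\alpha_{ki}\Omega\big).
\]
As $d_\alpha q^\alpha_k=n_\alpha$, this says that $\mu^\alpha$ is the average over $k$ of the compressions of $T$ to the spaces $R_{\alpha,k}$. Hence $\|\mu^\alpha\|\leq\|P_\alpha T\|$, where $P_\alpha$ is the projection onto $\bigoplus_kR_{\alpha,k}$. These projections are mutually orthogonal and $T$ is compact, so $\mu$ vanishes at infinity.

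Finally, as $\Phi$ tends to the identity point $\sigma$-weakly, $\mu(a)$ tends to $h(S(a_{(1)})a_{(2)})=\epsilon(a)$ for every $a\in\Alg$. Lemma \ref{states} now gives (i).
\end{proof}

\end{document}
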